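\documentclass[draftclsnofoot,onecolumn,11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\vect}[1]{\boldsymbol{#1}}

\begin{document}

\title{Optimality of Weighted Min-Sum Decoding Via Pairing and Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weighted min-sum (WMS) decoding is a popular low-complexity algorithm for LDPC
codes. For $(d_v,d_c)$-regular codes, Jian and Pfister showed that it carries an
optimality guarantee when its weight satisfies $\beta(d_v-1)\le 1$. If the
inequality is strict, the messages converge, and a consistent fixed point gives
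the linear-programming (LP) and maximum-likelihood (ML) codeword. If equality
holds, messages that diverge consistently give that codeword as well.

This paper presents a short, self-contained proof of the full result. The first
guarantee is obtained by summing the fixed-point equation over the edges and
pairing the bits at each check. The second is reduced to the first by averaging
finitely many iterates. The proof uses no dual LP, no computation trees, and no
estimate comparing the trajectories for different weights.
\end{abstract}

\section{Introduction}

The min-sum algorithm performs maximum-likelihood (ML) decoding on a graph
without cycles \cite{Wiberg}. The graphs of good low-density parity-check (LDPC)
codes have many cycles, and on them the algorithm may fail to converge or may
settle on a suboptimal word. Frey and Koetter recovered an ML guarantee by
attenuating the messages, which gives the attenuated max-product (AMP) algorithm
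\cite{FK}. Chen and Fossorier studied the closely related weighted min-sum (WMS)
algorithm as a practical decoder \cite{CF}. Other reweighted update rules with
optimality guarantees are treated in \cite{WJW,RT}.

A second line of work concerns the linear-programming (LP) decoder of Feldman
\emph{et al.} \cite{FWK}. Its success can be certified by a dual witness
\cite{FMSSW}, and Koetter and Vontobel built such witnesses from min-sum messages
\cite{KV}. Arora \emph{et al.} introduced a primal certificate, local optimality,
which is defined through weighted subtrees of the graph \cite{ADS}. Vontobel
removed the restriction that the girth places on the depth of these trees
\cite{Von}. Halabi and Even extended local optimality to irregular Tanner codes
and gave a normalized WMS decoder that finds a locally optimal codeword whenever
one exists \cite{HE}.

Jian and Pfister \cite{JP} joined these two lines by proving the following for
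WMS decoding with weight $\beta\ge0$, on any $(d_v,d_c)$-regular code and for any
received vector.
\begin{enumerate}
\item If $\beta(d_v-1)<1$, the messages converge to a unique fixed point
(Theorem~\ref{thm:conv} below).
\item If that fixed point is consistent, its hard decisions form an LP and ML
optimal codeword (Theorem~\ref{thm:opt}).
\item If $\beta(d_v-1)=1$ and the messages diverge consistently, then some
smaller weight has a consistent fixed point with the same hard decisions, which
are therefore LP and ML optimal (Theorem~\ref{thm:crit}).
\end{enumerate}
They give two proofs of the second statement. One constructs a dual feasible
point, solves a minimization at each check by sorting the messages, and invokes
weak duality. The other extends local optimality to deep computation trees, as in
\cite{JP10}. Their proof of the third statement goes through five lemmas and a
corollary, which bound the distance between the trajectories for two weights and
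propagate a block-wise monotonicity property.

In this paper, the second and third statements are each proved by a brief direct
argument. Once the signs of a codeword are removed, the WMS update becomes a
monotone concave map $\op{T}$. Summing the equation $\vect a=\op{T}[\vect a]$
against an LP-feasible point gives the second statement. For the third, concavity
shows that a time average of the diverging messages is strictly increased by
$\op{T}$. This single strict inequality survives a small decrease of $\beta$, and
it replaces the whole block-wise analysis.

Several ingredients are borrowed. The contraction argument is that of \cite{JP},
in condensed form. That paper also sums a fixed-point equation over the edges,
but only for AMP, only against codewords, and under the stronger condition
$\beta(d_v-1)(d_c-1)<1$. The map $\op{T}$ is the min-sum process of
\cite{ADS,HE}. Our inequality at a check is essentially \cite[Lemma~3]{KV}, which
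also underlies the dual proof in \cite{JP}, and testing it on pairs of bits is
the idea behind the dual witness of \cite{FMSSW}. Combining several iterates of a
monotone map into one vector is a standard device in dynamic programming and
nonlinear Perron--Frobenius theory; cf.\ \cite{GG}. The contribution here is the
short route that these ideas give when combined. The only result used without
proof is the contraction mapping theorem.

Section~\ref{sec:background} defines the decoders. Section~\ref{sec:sub} treats
$\beta(d_v-1)<1$ and obtains the AMP guarantee of \cite{JP} as a corollary.
Section~\ref{sec:crit} treats $\beta(d_v-1)=1$, and Section~\ref{sec:concl}
concludes.

\section{Background}\label{sec:background}

\subsection{Factor Graphs}

We fix a bipartite graph with edge set $\set E$, in which each of the $n$
variable nodes (bits) has degree $d_v\ge2$ and each check node has degree
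$d_c\ge2$. An edge is written $(i,j)$, with $i$ a bit and $j$ a check, and
$N(\cdot)$ denotes the neighborhood of a node. The code $\set C$ consists of the
words in $\{0,1\}^n$ that have even weight on $N(j)$ for every check $j$. The
vector of channel log-likelihood ratios is an arbitrary
$\vect\gamma\in\mathbb R^n$. Absolute values of vectors are taken entrywise. The
relations $\succeq$ and $\succ$ mean that $\ge$ and $>$, respectively, hold in
every entry.

\subsection{Weighted Min-sum Decoding Algorithm}

Let $\sgn(t)=1$ for $t\ge0$ and $\sgn(t)=-1$ for $t<0$. A vector
$\vect\mu=(\mu_{i\to j})\in\mathbb R^{\set E}$ of bit-to-check messages
determines the check-to-bit messages
\[
\mu_{i\leftarrow j}\triangleq
\Bigg(\prod_{m\in N(j)\setminus i}\sgn(\mu_{m\to j})\Bigg)
\min_{m\in N(j)\setminus i}|\mu_{m\to j}|.
\]
For a weight $\beta\ge0$, the WMS operator is
\[
\op W_\beta[\vect\mu]_{i\to j}\triangleq
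\gamma_i+\beta\sum_{k\in N(i)\setminus j}\mu_{i\leftarrow k}.
\]
The decoder iterates $\vect\mu^{(\ell+1)}=\op W_\beta[\vect\mu^{(\ell)}]$. It
usually starts from $\mu^{(0)}_{i\to j}=\gamma_i$, but nothing below depends on
this choice. The \emph{belief} and the \emph{hard decision} of $\vect\mu$ at bit
$i$ are
\[
b_i\triangleq\gamma_i+\beta\sum_{j\in N(i)}\mu_{i\leftarrow j},
\qquad x_i\triangleq\tfrac12\big(1-\sgn(b_i)\big),
\]
and there is a \emph{tie} at $i$ if $b_i=0$. Throughout, we write
$\delta\triangleq\beta(d_v-1)$.

\begin{defn}[WMS-consistency \cite{JP}]
A message vector $\vect\mu$ is \emph{consistent} if
$\sgn(\mu_{i\to j})=\sgn(\mu_{i\leftarrow j})=\sgn(b_i)$ for every edge $(i,j)$.
\end{defn}

\subsection{LP Decoding}

An ML codeword is a minimizer of $\langle\vect\gamma,\cdot\rangle$ over $\set C$.
The LP decoder \cite{FWK} minimizes the same function over the polytope $\set P$
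of all $\vect z\in[0,1]^n$ whose restriction to each $N(j)$ is a convex
combination of even-weight binary words. Because $\set C\subseteq\set P$, a
codeword that is the (unique) LP optimum is also the (unique) ML codeword.

\section{Convergence and Optimality Guarantees}\label{sec:sub}

\subsection{Weighted Min-sum Decoding Algorithm}

We begin with convergence.

\begin{thm}\label{thm:conv}
If $\delta<1$, then $\op W_\beta$ is a $\|\cdot\|_\infty$ contraction. Hence it
has a unique fixed point $\vect\mu^*$, and its iterates converge to $\vect\mu^*$
from every starting point.
\end{thm}

\begin{IEEEproof}
Let $\eta=\|\vect\mu-\vect\nu\|_\infty$ and consider
$|\mu_{i\leftarrow j}-\nu_{i\leftarrow j}|$. If the two sign products agree, this
is the distance between two minima of magnitudes, so it is at most $\eta$.
Otherwise, $\mu_{m\to j}$ and $\nu_{m\to j}$ have different signs for some
$m\in N(j)\setminus i$, and it is at most
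$|\mu_{m\to j}|+|\nu_{m\to j}|=|\mu_{m\to j}-\nu_{m\to j}|\le\eta$. Therefore
$\|\op W_\beta[\vect\mu]-\op W_\beta[\vect\nu]\|_\infty\le\delta\eta$.
\end{IEEEproof}

Next, we remove the signs. Given a codeword $\vect x$, put $s_i=(-1)^{x_i}$. For
$\vect a\in\mathbb R^{\set E}$, let $\vect s\vect a$ be the message vector with
entries $s_ia_{ij}$, and define
\[
\hat a_{ij}\triangleq\min_{m\in N(j)\setminus i}a_{mj},
\qquad
\op T_\beta[\vect a]_{ij}\triangleq
s_i\gamma_i+\beta\sum_{k\in N(i)\setminus j}\hat a_{ik}.
\]
Each entry of $\op T_\beta[\vect a]$ is a nondecreasing concave function of
$\vect a$, because a minimum of coordinates is one. Since $\vect x$ is a
codeword, $\prod_{m\in N(j)\setminus i}s_m=s_i$ for every edge $(i,j)$. Thus
\begin{equation}\label{eq:gauge}
(\vect s\vect a)_{i\leftarrow j}=s_i\hat a_{ij}
\quad\text{and}\quad
\op W_\beta[\vect s\vect a]=\vect s\,\op T_\beta[\vect a]
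\qquad\text{whenever }\vect a\succeq\vect0.
\end{equation}
(If one of the relevant entries of $\vect a$ is zero, both sides of the first
identity vanish.)

\begin{lem}\label{lem:signs}
(a) If $\vect\mu$ is consistent, then its hard decision $\vect x$ is a codeword
and $\vect\mu=\vect s|\vect\mu|$.

(b) If $\vect x$ is a codeword and $\vect s\vect a$ is a fixed point of
$\op W_\beta$ with $\vect a\succ\vect0$, then $\vect s\vect a$ is consistent, has
hard decision $\vect x$, and has no ties.
\end{lem}

\begin{IEEEproof}
(a) Consistency says that both messages on $(i,j)$ have sign $s_i=(-1)^{x_i}$. At
a check $j$, either $s_i=1$ for all $i\in N(j)$, or some $\mu_{i\leftarrow j}$ is
negative, in which case $s_i=\prod_{m\in N(j)\setminus i}s_m$. In both cases
$\prod_{m\in N(j)}s_m=1$.

(b) At a fixed point, $b_i=\mu_{i\to j}+\beta\mu_{i\leftarrow j}$. By
\eqref{eq:gauge}, the numbers $\mu_{i\to j}$, $\mu_{i\leftarrow j}$ and $b_i$ are
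then all positive multiples of $s_i$.
\end{IEEEproof}

\begin{thm}\label{thm:opt}
Let $\delta<1$, and suppose that the fixed point $\vect\mu^*$ is consistent. Then
its hard decision $\vect x$ is a codeword that is LP optimal and, hence, ML. If
there are no ties, $\vect x$ is the unique LP optimum.
\end{thm}

\begin{IEEEproof}
By Lemma~\ref{lem:signs}(a) and \eqref{eq:gauge}, $\vect x$ is a codeword and
$\vect a=|\vect\mu^*|$ satisfies $\vect a=\op T_\beta[\vect a]$. Fix
$\vect z\in\set P$ and set
\[
y_i=s_i(z_i-x_i)=|z_i-x_i|,\qquad
\Phi=\sum_{(i,j)\in\set E}y_ia_{ij},\qquad
\hat\Phi=\sum_{(i,j)\in\set E}y_i\hat a_{ij}.
\]

We claim that $\hat\Phi\le\Phi$. On $N(j)$, the vector $\vect z$ is the mean of a
random even-weight word. The set $D\subseteq N(j)$ on which this word differs
from $\vect x$ has even size, and $\Pr(i\in D)=y_i$. Split $D$ into pairs. For
each pair $\{i,m\}$ we have $\hat a_{ij}\le a_{mj}$ and $\hat a_{mj}\le a_{ij}$,
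so
\[
\sum_{i\in D}\hat a_{ij}\le\sum_{i\in D}a_{ij}.
\]
Taking expectations and summing over $j$ proves the claim.

Now multiply the equation $a_{ij}=\op T_\beta[\vect a]_{ij}$ by $y_i$ and sum over
all edges. Each $\gamma_i$ occurs $d_v$ times and each $\hat a_{ik}$ occurs
$d_v-1$ times, which gives
$\Phi=d_v\langle\vect\gamma,\vect z-\vect x\rangle+\delta\hat\Phi$. Hence
\begin{equation}\label{eq:gap}
d_v\langle\vect\gamma,\vect z-\vect x\rangle\ \ge\ (1-\delta)\Phi\ \ge\ 0,
\end{equation}
and $\vect x$ is LP optimal. If $\vect z$ is optimal too, then $\Phi=\hat\Phi=0$.
This forces $b_i=s_i(a_{ij}+\beta\hat a_{ij})=0$ at every bit with $z_i\ne x_i$,
so $\vect z=\vect x$ when there are no ties.
\end{IEEEproof}

\subsection{Attenuated Max-product Decoding Algorithm}

The AMP guarantee of \cite{JP}, which is not needed in the sequel, is a special
case. An AMP message is a function $\mu_{i\to j}(u)$ of $u\in\{0,1\}$, and the
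update is
\[
\op A[\vect\mu]_{i\to j}(u)\triangleq(1-u)\gamma_i
+\beta\sum_{k\in N(i)\setminus j}\ \max_{\vect w}
\sum_{m\in N(k)\setminus i}\mu_{m\to k}(w_m),
\]
where $\vect w$ ranges over the even-weight words on $N(k)$ with $w_i=u$.

\begin{cor}
If $\beta(d_v-1)(d_c-1)<1$, then $\op A$ is a $\|\cdot\|_\infty$ contraction.
Suppose that its fixed point and a codeword $\vect x$ satisfy
$\mu_{i\to j}(x_i)>\mu_{i\to j}(1-x_i)$ on every edge. Then $\vect x$ is the
unique LP optimum and the unique ML codeword.
\end{cor}

\begin{IEEEproof}
A maximum of sums of $d_c-1$ entries is $(d_c-1)$-Lipschitz in
$\|\cdot\|_\infty$, which gives the contraction. Put
$a_{ij}=\mu_{i\to j}(x_i)-\mu_{i\to j}(1-x_i)>0$. For $u=x_i$, the maximum at
check $k$ is attained by $\vect x$. For $u=1-x_i$, it is attained by also
flipping the cheapest other bit, at a cost of $\hat a_{ik}$. Subtracting the two
fixed-point equations gives $\vect a=\op T_\beta[\vect a]$. Now apply
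\eqref{eq:gauge}, Lemma~\ref{lem:signs}(b) and Theorem~\ref{thm:opt}.
\end{IEEEproof}

\section{Weighted Min-sum Decoding with $\beta=\frac{1}{d_v-1}$}\label{sec:crit}

Write $\beta_1\triangleq\frac1{d_v-1}$. For this weight the operator need not be
a contraction, and the following behavior takes the place of convergence.

\begin{defn}[\cite{JP}]
The sequence $\{\vect\mu^{(\ell)}\}$ is \emph{divergent and consistent} if
$|\mu^{(\ell)}_{i\to j}|\to\infty$ on every edge and $\vect\mu^{(\ell)}$ is
consistent for all sufficiently large $\ell$.
\end{defn}

\begin{thm}\label{thm:crit}
Suppose that the WMS messages for the weight $\beta_1$ are divergent and
consistent. Then their hard decisions are eventually equal to a fixed codeword
$\vect x$. For every $\beta<\beta_1$ close enough to $\beta_1$, the WMS algorithm
with weight $\beta$ converges to a consistent fixed point with hard decision
$\vect x$. Moreover, $\vect x$ is the unique LP optimum and, hence, the unique ML
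codeword.
\end{thm}

\begin{IEEEproof}
Let $\vect a^{(\ell)}=|\vect\mu^{(\ell)}|$. Choose $L$ so that, for all
$\ell\ge L$, the vector $\vect\mu^{(\ell)}$ is consistent and every entry of
$\vect a^{(\ell)}$ exceeds $\|\vect\gamma\|_\infty$. By Lemma~\ref{lem:signs}(a),
the hard decision $\vect x$ at time $L$ is a codeword and
$\vect\mu^{(L)}=\vect s\vect a^{(L)}$. For $\ell\ge L$, each entry of
$\op T_{\beta_1}[\vect a^{(\ell)}]$ is $s_i\gamma_i$ plus an average of numbers
larger than $\|\vect\gamma\|_\infty$, so it is positive. By \eqref{eq:gauge} and
induction,
\[
\vect\mu^{(\ell)}=\vect s\vect a^{(\ell)}
\quad\text{and}\quad
\vect a^{(\ell+1)}=\op T_{\beta_1}[\vect a^{(\ell)}]
\qquad\text{for all }\ell\ge L.
\]
By consistency, the hard decision therefore stays equal to $\vect x$.

By divergence, there is an $M>L$ with $\vect a^{(M)}\succ\vect a^{(L)}$. Let
$\bar{\vect a}\succ\vect0$ be the average of
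$\vect a^{(L)},\dots,\vect a^{(M-1)}$. Concavity gives
\begin{equation}\label{eq:avg}
\op T_{\beta_1}[\bar{\vect a}]
\ \succeq\ \frac1{M-L}\sum_{\ell=L}^{M-1}\vect a^{(\ell+1)}
\ =\ \bar{\vect a}+\frac{\vect a^{(M)}-\vect a^{(L)}}{M-L}
\ \succ\ \bar{\vect a}.
\end{equation}
By continuity in $\beta$, we have $\op T_\beta[\bar{\vect a}]\succeq\bar{\vect a}$
for all $\beta<\beta_1$ close enough to $\beta_1$. For such a $\beta$,
monotonicity shows that every iterate satisfies
$\op T_\beta^{\,t}[\bar{\vect a}]\succeq\bar{\vect a}$, so
$\op W_\beta^{\,t}[\vect s\bar{\vect a}]=\vect s\,\op T_\beta^{\,t}[\bar{\vect a}]$
by \eqref{eq:gauge}. Letting $t\to\infty$, Theorem~\ref{thm:conv} shows that the
unique fixed point of $\op W_\beta$ is $\vect s\vect a^*$ with
$\vect a^*\succeq\bar{\vect a}\succ\vect0$. By Lemma~\ref{lem:signs}(b), this
fixed point is consistent, has hard decision $\vect x$, and has no ties.
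Theorem~\ref{thm:opt} completes the proof.
\end{IEEEproof}

\begin{rem}
The second paragraph of the proof uses only the iterations $L,\dots,M$, so it
also gives a stopping rule. If the messages in these iterations are nonzero and
carry the signs of one codeword, and if $|\vect\mu^{(M)}|\succ|\vect\mu^{(L)}|$,
then that codeword is the unique LP optimum.
\end{rem}

\section{Conclusions and Future Work}\label{sec:concl}

The guarantees of \cite{JP} for $\beta(d_v-1)\le1$ rest on two properties of the
minimum computed at a check. It is bounded by the message of any other neighbor,
which gives \eqref{eq:gap} by pairing. It is also monotone and concave, which
lets the time average in \eqref{eq:avg} carry the boundary case back to smaller
weights.

Regularity plays little role. Suppose that all degrees are at least two and that
bit $i$ has degree $d_i$. In the updates and beliefs at bit $i$, replace
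$\gamma_i$ by $\gamma_i/d_i$ and $\beta$ by $\delta/(d_i-1)$, following the
normalization of \cite{HE}. The proofs of Theorems~\ref{thm:conv}, \ref{thm:opt}
and~\ref{thm:crit} then apply with $\delta$ as the parameter, and the factor
$d_v$ disappears from \eqref{eq:gap}. We have not addressed the conjecture in
\cite{JP} that, on graphs of logarithmic girth, consistent divergence occurs with
high probability below the density-evolution threshold.

\end{document}
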